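\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\HH{\mathbb H}\def\W{\mathbb W}
\def\P{\mathbb P}\def\E{\mathbb E}
\def\cR{\mathcal R}\def\cU{\mathcal U}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cS{\mathcal S}\def\cD{\mathcal D}\def\cL{\mathcal L}\def\cA{\mathcal A}
\def\e{\varepsilon}\def\b{\beta}\def\G{\Gamma}\def\L{\Lambda}\def\h{\eta}

\title{Nucleation and growth in infinite volume\\ for Kawasaki dynamics at an adsorbing wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we follow a conservative lattice gas in infinite volume through nucleation and growth, until the metastable phase has disappeared. We consider the Ising lattice gas on a three-dimensional half-space under nearest-neighbor Kawasaki dynamics at inverse temperature $\b$. The binding energies are $-U_1,-U_2$ along the wall and $-U_3$ in the normal direction, and no particle is ever created or destroyed. The wall attracts the particles in such a way that the vapour is stable in the bulk, while an adsorbed monolayer is favored by an energy $\e>0$ per site. The bare wall is then metastable, with nucleation barrier $\G=U_1U_2/\e$ up to a bounded term. We prove that, as $\b\to\infty$, the wall gets covered at time $\exp\{\b(\G/3+O(1))\}$, where the $O(1)$ is uniform as $\e\downarrow0$. This holds for every anisotropy and every undersaturation of the vapour, and it is a conservative counterpart of the theorem of Dehghanpour and Schonmann for Glauber dynamics. The proof needs neither attractiveness nor a description of the shape of the growing droplets. It rests on a capacity estimate for the entropy production and on a diffusive bound for the propagation of relative entropy under the conditioned dynamics.

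\medskip\noindent
{\it AMS} 2020 {\it subject classifications.} 60K35; 82C22; 82C24; 82C26.

\medskip\noindent
{\it Key words and phrases.} Lattice gas, Kawasaki dynamics, metastability, nucleation and growth, infinite volume, layering transition, entropy production.
\end{abstract}

\tableofcontents

\section{Introduction}

A system driven slightly past a first order phase transition can stay in the old phase for a very long time, because the new phase has to start from a {\it critical droplet}, which is a rare fluctuation. In a small volume the lifetime of this {\it metastable} phase is the waiting time for one such droplet. In infinite volume critical droplets appear immediately somewhere, and the lifetime depends on three things. The first is the {\it nucleation rate}. The second is the {\it speed of growth} of supercritical droplets over exponentially long distances. The third is the {\it interaction} between many growing droplets. For Glauber dynamics these questions are well understood, largely thanks to attractiveness. A fluid, however, conserves its particles, and the natural model for it is Kawasaki dynamics. There a droplet depletes the gas from which it grows, its shape may become irregular, and attractiveness is lost.

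In this paper we consider the three-dimensional Ising lattice gas on a half-space whose boundary, the {\it wall}, attracts the particles (see Section \ref{S2}). The system is infinite and evolves only by nearest-neighbor exchanges with Metropolis rates. We choose the parameters close to the first layering transition \cite{PSW}: the vapour is undersaturated, but a full layer on the wall is favored over a bare wall by an energy $\e>0$ per site. The wall layer is then the anisotropic planar lattice gas studied by Baldassarri and Nardi \cite{BN1,BN2,BN3}, in their regime of large $\b$ and small $\e$. Their finite box is replaced by the whole plane, and their creation and annihilation of particles by an actual vapour. Up to a term bounded in $\e$, the energy of a critical droplet is $\G=U_1U_2/\e$.

Our main goal is to prove that the wall gets covered at time
\[
\exp\{\b(\G/3+O(1))\},
\]
with $O(1)$ uniform in $\e$ (Theorems \ref{lower} and \ref{upper}). The heuristic reason is as follows. An island of area $A$ has Newtonian capacity at least of order $\sqrt A$, whatever its shape. Diffusion from the vapour should therefore give $\dot A\gtrsim\sqrt A$, that is, area $t^2$ at age $t$. Islands are born at rate $e^{-\G\b}$ per site, so they fill the wall when $t^3e^{-\G\b}\approx1$.

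Let us describe how this is made rigorous. The lower bound follows from finite speed of propagation. For the upper bound we do not track droplets; we keep account of relative entropy instead. Proposition \ref{diss} says that, for an arbitrary probability measure, the entropy production controls the number of rows and columns of the wall that meet an interface, whether or not the vapour near the interface is depleted. We apply it to the dynamics {\it conditioned} on the area covered at a given time, and obtain the growth law in a closed box. We then have to exclude that the free energy released elsewhere in the infinite system is spent on destroying the islands near the origin. This is done with Proposition \ref{balance}, which says that relative entropy spreads at most diffusively, also under the conditioned dynamics.

For Kawasaki dynamics in a fixed box with open boundary, the transition time and the critical droplets were studied in \cite{HOS,HNOS,BHN} for isotropic interactions and in \cite{NOS,BN1,BN2,BN3} for anisotropic ones. The fully conservative model is left aside in \cite[Remark 2.2]{BN2}. For the isotropic planar model on exponentially large tori, the mean nucleation time from a particular initial law was found in \cite{BHS}. The series \cite{GHNOS,B1,B2} gives the nucleation time and the tube of typical trajectories from the restricted Gibbs measure. These results follow the first supercritical droplet up to a size that diverges slowly with $\b$, and \cite[Section 1.4]{B2} names the subsequent regime as a major challenge. We are not aware of earlier upper and lower bounds, matching to leading order, on the infinite-volume lifetime of a metastable phase under Kawasaki dynamics.

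\medskip\noindent
{\bf State of the art.} The pathwise and the potential-theoretic approaches to metastability are presented in the monographs \cite{OV} and \cite{BH}. For Glauber dynamics on $\Z^2$ the relaxation time, with its characteristic factor $1/3$, was obtained by Dehghanpour and Schonmann \cite{DS} at vanishing temperature and by Schonmann and Shlosman \cite{SS} at vanishing field. Cerf and Manzo \cite{CM} extended the first result to all dimensions. Lattice gas models of nucleation and growth of adsorbed layers have been simulated extensively, usually with the vapour replaced by Glauber moves; see for instance \cite{FR}.

Our tools come from the entropy method for hydrodynamic limits \cite{GPV}. Local entropy balances in infinite volume go back to Holley and Stroock \cite{HS}, and the diffusive nature of the entropy flow to Fritz \cite{F}. Our version applies to an arbitrary Gibbs measure and to conditioned processes. It uses a random enlargement of the box in the spirit of the pinning lemma of \cite{M}. Lemma \ref{long} is a form of the moving particle lemma \cite{SY,Q}; we include a proof, based on the coloring idea that we know from \cite{Q}, because we need the dependence on $\b$.

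The paper is organized as follows. Section \ref{S2} contains the model and Section \ref{S3} general notation. In Section \ref{S4} we give some geometric definitions and state the main results. In Section \ref{S5} we state and prove the entropy estimates. In Section \ref{S6} we prove the main results.

\section{Definition of the model}\label{S2}

\subsection{The lattice gas with an adsorbing wall}

Let $\HH=\Z^2\times\{0,1,2,\dots\}$ and let $\W=\Z^2\times\{0\}$ be the {\it wall}. The other sites are {\it vapour sites}. The formal Hamiltonian of $\h\in\{0,1\}^\HH$ is
\begin{equation}
H(\h)=-\sum_{i=1}^3U_i\sum_{x\in\HH}\h(x)\h(x+e_i)+\Delta\sum_{x\in\HH}\h(x)-U_0\sum_{x\in\W}\h(x).
\end{equation}
We fix $U_1\ge U_2>0$, $U_3\ge0$ and $\Delta$, we put $U=U_1+U_2+U_3$, and we assume that the vapour is undersaturated:
\[
\zeta:=\Delta-U>0 .
\]
The attraction $U_0$ is chosen so that $\e:=U_1+U_2-(\Delta-U_0)$ is positive and small. As usual we assume that $U_1/\e$ and $U_2/\e$ are not integers. We set
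\begin{equation}
\G:=\frac{U_1U_2}{\e},\qquad n^*:=\lfloor\G/\e\rfloor,\qquad T:=e^{(\G/3-U_2)\b}.
\end{equation}

Let $\h$ have $n$ particles in the wall and $m$ in the vapour. Charging each bond $\{x,x+e_i\}$ to the site $x+e_i$, we get
\begin{equation}\label{en1}
H(\h)\ge H(\h1_\W)+\zeta m .
\end{equation}
Moreover $H(\h1_\W)=\frac12U_1d_1+\frac12U_2d_2-\e n$, where $d_i$ is the number of bonds of the wall in direction $i$ with exactly one occupied endpoint. Since $d_1d_2\ge4n$,
\begin{equation}\label{en2}
H(\h1_\W)\ge\varphi(n):=2\sqrt{U_1U_2n}-\e n=\G-(\sqrt\G-\sqrt{\e n})^2 .
\end{equation}
By concavity, $\varphi(n)\ge(\G-\e)n/n^*$ for $n\le n^*$.

\subsection{Kawasaki dynamics}

Let $\h^{xy}$ be $\h$ with the values at $x$ and $y$ exchanged, and let $\nabla_{xy}g(\h)=g(\h^{xy})-g(\h)$. Kawasaki dynamics is the Markov process $(\h_t)_{t\ge0}$ with generator
\begin{equation}
\cL g=\sum_bc_b\nabla_bg,\qquad c_b(\h)=e^{-\b[H(\h^b)-H(\h)]_+},
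\end{equation}
where $b$ runs over the nearest-neighbor bonds of $\HH$. The rate $c_b$ depends only on the set $b^+$ formed by the endpoints of $b$ and their neighbors. We use the graphical construction, with a Poisson clock of rate one and uniform marks on each bond.

\subsection{The metastable state}\label{meta}

A {\it wall cluster} is a connected component of the occupied sites of $\W$. Let $\cR$ be the set of configurations in which every wall cluster has at most $n^*$ sites. As in \cite{B2}, the initial law is the Gibbs measure restricted to subcritical droplets: $\nu$ is the limit, as $\L\uparrow\HH$, of the measures proportional to $e^{-\b H}1_\cR$ on configurations supported in $\L$. We write $\P$ and $\E$ for the process started from $\nu$.

The measure $\nu$ is a gas of polymers, namely the connected components $P$ of the occupied sites of $\HH$, with weights $e^{-\b H(P)}$. By \eqref{en1} and \eqref{en2}, $H(P)\ge\min\{\e/2,\zeta\}|P|$. For large $\b$ the gas is therefore very dilute, and the following standard facts hold (see \cite{FFG}).
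\begin{itemize}
\item[(P1)] The limit $\nu$ exists, is invariant under horizontal translations, and satisfies the DLR equations for $H$ with the constraint $\cR$.
\item[(P2)] The probability that given polymers are all present is at most the product of their weights.
\item[(P3)] One can sample $\nu$ from independent variables attached to the sites so that, for each $d\ge1$, outside an event of probability $e^{-d}$, the value $\h(x)$ equals a function of the variables within distance $d$ of $x$.
\end{itemize}

We will also use the same model on the {\it torus} $(\Z/M\Z)^2\times\{0,\dots,4M\}$, with $M$ a power of two. There $\mu$ denotes the Gibbs measure and $\nu=\mu(\cdot\,|\,\cR)$. Property (P3) holds on the torus with the same local functions. Combining it with the finite speed of propagation of the graphical construction gives the following, with $C$ an absolute constant.
\begin{itemize}
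\item[(P4)] For $s\le T$ and $x\in\W$, outside an event of probability $e^{-\sqrt T}$, the value $\h_s(x)$ equals a function of independent variables located within distance $CT$ of $x$. This function is the same on $\HH$ and on any torus with $M>3CT$.
\end{itemize}

\section{Model-independent definitions and notations}\label{S3}

\noindent{\bf 1. Constants and boxes.}
\begin{itemize}
\item The letter $C$ denotes positive constants that depend only on $U_1,U_2,U_3,\Delta$, and {\it not on $\e$}. The letter $Q$ denotes a quantity of the form $e^{C\b}$. Both may change from line to line, unless they carry a numerical subscript. Constants $C_\e$ may depend on $\e$ too.
\item We first take $\e$ small and then $\b$ large. Thus factors $C_\e$ and powers of $\b$ are absorbed in $Q$, and each of the finitely many $Q$'s that occur is at most $T^{1/100}$. The symbol $o(1)$ refers to $\b\to\infty$ and is uniform in all variables except $\e$.
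\item Distances are taken in the sup norm. We put $B(x,r)=\{y\in\HH:|y-x|\le r\}$, $B_r=B(0,r)$ and $A_r=B_r\cap\W$.
\end{itemize}

\noindent{\bf 2. Entropy and dissipation.}
\begin{itemize}
\item We fix an infinite-volume Gibbs measure $\mu$ for $H$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The measure $c_b\mu$ is invariant under $\h\mapsto\h^b$. Moreover $1/Q\le c_b\le1$, and all single-site conditional probabilities of $\mu$ are at least $1/Q$.
\item For a probability measure $\pi$ and a finite $\L$, let $f_\L=\pi_\L/\mu_\L$ be the ratio of the marginals on $\L$. We define
\begin{equation}
S_\L(\pi)=\mu[f_\L\log f_\L],\quad D_{b,\L}(\pi)=\mu\big[c_b(\nabla_b\sqrt{f_\L})^2\big],\quad D_\L(\pi)=\sum_{b:\,b^+\subset\L}D_{b,\L}(\pi).
\end{equation}
The entropy $S_\L$ increases with $\L$. If $b^+\subset\L$, then
\[
D_{b,\L}=\sum_{\xi\in\{0,1\}^\L}\Big(\sqrt{\pi_\L(\xi)c_b(\xi)}-\sqrt{\pi_\L(\xi^b)c_b(\xi^b)}\Big)^2 ,
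\]
so $D_{b,\L}$ increases with $\L$ and does not depend on the choice of $\mu$.
\item We use three standard inequalities. For $\L\subset\L'$,
\begin{equation}\label{hell}
\|\sqrt{f_{\L'}}-\sqrt{f_\L}\|^2\le\min\{2,\ S_{\L'}-S_\L\}.
\end{equation}
For an event $\cA$ determined by $\L$,
\begin{equation}\label{entineq}
\pi(\cA)\log\frac1{\mu(\cA)}\le S_\L+\log2,\qquad\text{and}\qquad S_\L\ge\log\frac1{\mu(\cA)}\ \text{ if }\pi(\cA)=1 .
\end{equation}
\end{itemize}

\noindent{\bf 3. Descents.}
\begin{itemize}
\item A {\it flip} changes the occupation of one site. An {\it $(h,h')$-descent} is a finite sequence of flips along which the energy never exceeds its initial value by more than $h$, and at the end of which it has dropped by at least $h'$.
\item A family of events $(\cE_x)_{x\in\W}$ {\it admits $(h,h')$-descents} if, for some $K=K(\e)$, each $\cE_x$ is determined by $B(x,K)$ and each configuration in $\cE_x$ has an $(h,h')$-descent made of at most $K$ flips in $B(x,K)$.
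\end{itemize}

\section{Main results: the lifetime of the bare wall}\label{S4}

\subsection{Geometric definitions for Kawasaki dynamics}

\noindent{\bf 1. Coverage.}
\begin{itemize}
\item The {\it coverage} at time $t$ is $\theta(t):=\P(\h_t(0)=1)$. By ergodicity under horizontal translations, it is almost surely the fraction of occupied wall sites. For $\rho\in(0,1)$ the {\it lifetime} is $\tau(\rho):=\inf\{t:\theta(t)\ge\rho\}$.
\end{itemize}

\noindent{\bf 2. Covered, bare and mixed sites.}
\begin{itemize}
\item A site $x\in\W$ is {\it covered} if $B(x,n^*)\cap\W$ contains more than $n^*$ particles, and {\it bare} if it contains more than $n^*$ vacancies. It is {\it mixed} if $B(x,n^*+1)\cap\W$ contains more than $n^*$ of each. Every site is covered or bare, possibly both. All sites of a wall cluster with more than $n^*$ sites are covered.
\item A {\it square} is a square $\Sigma\subset\W$ whose side $L$ is a power of two. Its {\it lines} are its rows and columns, and $N_\Sigma(\h)$ is the number of lines that contain a mixed site. We write $\Sigma^*$ for the set of sites within distance $4L$ of $\Sigma$. On the torus, $\Sigma$ is the whole wall and $\Sigma^*$ the whole torus.
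\end{itemize}
We have the isoperimetric inequality
\begin{equation}\label{iso}
N_\Sigma^2\ge\min\{\#\text{ covered sites of }\Sigma,\ \#\text{ bare sites of }\Sigma\}.
\end{equation}
Indeed, a covered site within distance one of a bare site is mixed. So a line without mixed sites has either no bare site or no covered site. If $N_\Sigma<L$, there are such lines in both directions, and since they cross they are all of the same kind, say without bare sites. Every bare site then lies on a row and on a column counted by $N_\Sigma$.

\subsection{Lifetime in infinite volume}

There are constants $\e_*>0$ and $C_*<\infty$, depending only on $U_1,U_2,U_3,\Delta$, such that the following statements hold for $0<\e<\e_*$.

\begin{theorem}[Survival of the bare wall]\label{lower}
\[
\lim_{\b\to\infty}\ \sup_{t\le e^{(\G/3-U_2)\b}}\theta(t)=0 .
\]
\end{theorem}

\begin{theorem}[Formation of the monolayer]\label{upper}
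\[
\lim_{\b\to\infty}\ \inf_{t\ge e^{(\G/3+C_*)\b}}\ \frac1t\int_0^t\theta(s)\,ds=1 .
\]
\end{theorem}

The proofs are given in Sections \ref{prooflower} and \ref{proofupper}. The two theorems immediately give the lifetime.

\begin{corollary}
For every $\rho\in(0,1)$,
\[
\frac\G3-U_2\le\liminf_{\b\to\infty}\frac1\b\log\tau(\rho)\le\limsup_{\b\to\infty}\frac1\b\log\tau(\rho)\le\frac\G3+C_* .
\]
In particular both limits equal $\frac{U_1U_2}{3\e}(1+O(\e))$ as $\e\downarrow0$.
\end{corollary}

\begin{remark}
The isotropic, weakly anisotropic and strongly anisotropic regimes have different critical droplets \cite{BN2,BN3}, but they need not be distinguished here. The proofs also apply to any other reversible rates that are horizontally translation invariant, depend only on $b^+$, and lie between $1/Q$ and $1$.
\end{remark}

\begin{remark}
We do not identify the bounded term in the exponent, and Theorem \ref{upper} concerns most times rather than every time. We also do not treat homogeneous nucleation in the bulk of $\Z^2$ or $\Z^3$. There a compact droplet grows only diffusively, so the lifetime should depend on whether droplets develop dendrites.
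\end{remark}

\section{Useful model-dependent definitions and tools}\label{S5}

\subsection{Definitions}

We first introduce an observable that measures the local activity of the vapour. Put
\[
v_x(\h)=(1-\h(x))\,e^{-\b[H(\h+\delta_x)-H(\h)]} .
\]
Then $1/Q\le\h(x)+v_x\le Q$. Under $\mu$, the variables $\h(x)$ and $v_x$ have the same conditional mean given the other sites. For distinct non-adjacent $x,y$ and every bounded $G$,
\begin{equation}\label{db}
\mu[\h(x)\,v_y\,G(\h)]=\mu[v_x\,\h(y)\,G(\h^{xy})].
\end{equation}
For a square $q$ of side $s$, let $\hat q$ be the cube of sites above $q$ with height in $[2s,3s)$, and set
\[
W_q=\sum_{x\in\hat q}\h(x),\qquad V_q=\sum_{x\in\hat q}v_x,\qquad a(q)=\frac{W_q}{W_q+V_q}.
\]
Let $s_0$ be a power of two in $[e^{C_0\b},2e^{C_0\b}]$, where $C_0$ is a large constant fixed in the proofs of Lemmas \ref{cubes} and \ref{flips}. We subdivide each square $\Sigma$ of side $L\ge s_0$ dyadically down to side $s_0$, and we let $q_x$ be the square of side $s_0$ containing $x\in\Sigma$. We define the events
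\[
\cG_x=\{|a(q_x)-\tfrac12|\le\tfrac16\},\qquad\cU_\Sigma=\{|a(\Sigma)-\tfrac12|>\tfrac1{12}\}.
\]
On $\cG_x$ the vapour near $x$ has roughly its equilibrium activity. On $\cU_\Sigma$ it does not, on the scale of $\Sigma$.

Given $\ell\ge T$, we put $\omega_r=\ell^{-1}e^{-r/\ell}$ for $r=0,1,\dots$ and
\[
\cS(\pi)=\sum_r\omega_rS_{B_r}(\pi),\qquad\cD(\pi)=\sum_r\omega_rD_{B_r}(\pi).
\]
By monotonicity, $S_{B_{5\ell}}\le C\cS$ and $D_{B_{5\ell}}\le C\cD$. Finally, the excess free energy of the metastable phase in $A_r$ is
\[
F_r:=-\log\mu(\h1_{A_r}\in\cR)\le C\b(r+1)^2 .
\]
On the torus we put $F:=-\log\mu(\cR)\le C\b M^2$, and we write $S,D$ for the entropy and the dissipation of the whole system.

\subsection{Main Propositions}

\begin{proposition}[Interfaces dissipate]\label{diss}
Let $\Sigma$ be a square of side $L\ge s_0$, in $\HH$ or on the torus. Let $\pi$ be any probability measure, and let $D=D_{\Sigma^*}(\pi)$.
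\begin{itemize}
\item[(i)] If $L\le e^{\G\b}$, then $\pi[N_\Sigma]\le Q(D+L^2e^{-\G\b})+2L\,\pi(\cU_\Sigma)$.
\item[(ii)] Let either $\cE_x=\{\h(x)=0\}$ and $h=\G$, or $\cE_x=\{\h(x)=0,\ x\text{ covered}\}$ and $h=0$. Then
\[
\frac1{L^2}\sum_{x\in\Sigma}\pi(\cE_x)\le Q\,(e^{h\b}+L\log^4L)\frac D{L^2}+\pi(\cU_\Sigma)+o(1).
\]
\item[(iii)] $\mu(\cU_\Sigma)\le4e^{-L^3/Q}$.
\end{itemize}
\end{proposition}

\begin{proposition}[Entropy balance for the conditioned dynamics]\label{balance}
Let $\mathbf E$ be an event of the process with $\P(\mathbf E)\ge p>0$, and let $\pi_s$ be the law of $\h_s$ under $\P(\cdot\,|\,\mathbf E)$.
\begin{itemize}
\item[(i)] On the torus, $S(\pi_t)+\int_0^tD(\pi_s)\,ds\le F+3\log(1/p)$ for all $t$.
\item[(ii)] On $\HH$, let $p$ be fixed and $\b$ large. For $\ell\ge T$ and $t\le\ell^{7/5}$,
\[
\cS(\pi_t)+\frac12\int_0^t\cD(\pi_s)\,ds\le\sum_r\omega_rF_r+\ell^{39/20}.
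\]
\end{itemize}
\end{proposition}

The sum in (ii) is at most $C\b\ell^2$. Apply (ii) without conditioning and with $\ell=L$, and use translation invariance, \eqref{entineq} and Proposition \ref{diss}(iii). For every square $\Sigma$ of side $L\ge T$ and every $t\le L^{7/5}$, the law $\nu_s$ of $\h_s$ under $\P$ then satisfies
\begin{equation}\label{apriori}
\int_0^tD_{\Sigma^*}(\nu_s)\,ds\le QL^2,\qquad\nu_t(\cU_\Sigma)\le Q/L .
\end{equation}

\subsection{Useful Lemmas}

\begin{lemma}\label{desc}
There is $\delta=\delta(\e)>0$ such that:
\begin{itemize}
\item[(a)] the events $\{\h(x)=0\}$ admit $(\G+C,\delta)$-descents;
\item[(b)] the events $\{\h(x)=0,\ x\text{ covered}\}$ admit $(C,\delta)$-descents;
\item[(c)] the events $\{x\text{ mixed}\}$ admit $(C,\G-C)$-descents.
\end{itemize}
\end{lemma}

\begin{lemma}\label{long}
For every local function $g$ and every self-avoiding path $\gamma$ from $x$ to $y$,
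\[
\|\nabla_{xy}g\|\le Q\sum_{b\in\gamma}\|\nabla_bg\| .
\]
\end{lemma}

In the next two lemmas $\Sigma$, $\pi$ and $D$ are as in Proposition \ref{diss}.

\begin{lemma}\label{cubes}
Let $q$ be a dyadic subsquare of $\Sigma$ of side $s$, with $s_0\le s<L$, and let $q'$ be its parent. Let $D(q)$ be the sum of $D_{b,\Sigma^*}$ over the bonds above $q'$ with heights in $[2s,6s)$. Then
\[
\pi\big(|a(q)-a(q')|>\log^{-2}s\big)\le Q\log^4s\,\big(D(q)/s+e^{-s}\big).
\]
\end{lemma}

\begin{lemma}\label{flips}
If $(\cE_x)$ admits $(h,h')$-descents, then
\[
\sum_{x\in\Sigma}\pi(\cE_x\cap\cG_x)\le Qe^{h\b}D+C_\e L^2e^{-h'\b}.
\]
\end{lemma}

\begin{lemma}\label{static}
\begin{itemize}
\item[(a)] For all $r\ge0$, $\nu_{B_r}\le e^{F_r+Q(r+1)}\mu_{B_r}$.
\item[(b)] For $r\le e^{\G\b}$, the $\mu$-probability that at most $k$ sites of $A_r$ are covered in the configuration $\h1_{A_r}$ is at most $e^{-F_r+Qk}$. On a torus with $M\le e^{\G\b}$, the $\mu$-probability that at most $k$ sites are covered is at most $e^{-F+Qk}$.
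\end{itemize}
\end{lemma}

\subsection{Proof of Propositions}

\begin{proof}[Proof of Proposition \ref{diss}]
Call $q$ {\it bad} if the event in Lemma \ref{cubes} occurs. The sum of $\log^{-2}s$ over the dyadic $s\ge s_0$ is $o(1)$. Hence, outside $\cU_\Sigma$, every site $x$ at which $\cG_x$ fails belongs to a bad square. Note also that $\sum_qD(q)\le CD$, where the sum is over all scales, because each height belongs to $[2s,6s)$ for at most two dyadic $s$.

(i) Outside $\cU_\Sigma$, a line counted by $N_\Sigma$ either meets a bad square or contains a mixed site $x$ at which $\cG_x$ holds. A square of side $s$ meets $2s$ lines. By Lemma \ref{cubes}, the mean number of lines of the first kind is at most
\[
\sum_q2s\,Q\log^4s\,\big(D(q)/s+e^{-s}\big)\le Q(D+L^2e^{-\G\b}).
\]
Here we used $\log L\le\G\b$, and the fact that $e^{-s_0}$ is superexponentially small. Lemmas \ref{desc}(c) and \ref{flips} give the same bound for the lines of the second kind. On $\cU_\Sigma$ we use $N_\Sigma\le2L$.

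(ii) By Lemma \ref{cubes}, the mean number of sites in bad squares is at most
\[
\sum_qs^2Q\log^4s\,\big(D(q)/s+e^{-s}\big)\le Q\,L\log^4L\;D+o(L^2).
\]
It remains to apply Lemma \ref{flips} with Lemma \ref{desc}(a) or (b).

(iii) On $\cU_\Sigma$ we have $|\sum_{x\in\hat\Sigma}(\h(x)-v_x)|\ge L^3/Q$. Given the sites of one parity, the terms of the other parity are independent, centered and bounded by $Q$. The claim follows from Hoeffding's inequality, applied to each parity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balance}]
The proof has four steps.

\medskip\noindent
{\bf Step 1: an entropy inequality.} Let $G_s(\h)$ be a local function that is Lipschitz in $s$. The exponential of
\[
G_t(\h_t)-G_0(\h_0)-\int_0^t\big(\partial_sG_s+e^{-G_s}\cL e^{G_s}\big)(\h_s)\,ds
\]
has $\P$-mean one. Jensen's inequality gives
\begin{equation}\label{jensen}
\pi_t[G_t]-\pi_0[G_0]-\int_0^t\pi_s\big[\partial_sG_s+e^{-G_s}\cL e^{G_s}\big]ds\le\log(1/p).
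\end{equation}
The same bound holds for the stationary process with law $\mu$, and hence for the mixtures $(1-\lambda)\pi_s+\lambda\mu$. We may therefore assume that the densities $f_\L$ of $\pi_s$ are bounded below, and let $\lambda\downarrow0$ in the resulting inequalities between entropies and dissipations. These densities are Lipschitz in $s$, since $\P(\cdot\,|\,\mathbf E)\le\P/p$.

Fix $\alpha\in(0,\frac12]$ and take $G_s=\alpha\log f_\L$. Then $\pi_s[\partial_sG_s]=\alpha\mu[\partial_sf_\L]=0$. With $\chi(y)=(e^{\alpha y}-1)/\alpha$, inequality \eqref{jensen} becomes
\begin{equation}\label{basic}
S_\L(\pi_t)-S_\L(\pi_0)\le\frac1\alpha\log\frac1p+\int_0^t\sum_bI_b\,ds,\qquad I_b=\pi_s\big[c_b\,\chi(\nabla_b\log f_\L)\big].
\end{equation}
Clearly $I_b=0$ if $b$ does not meet $\L$. Put $u=\sqrt{f_\L}$, and let a prime denote evaluation at $\h^b$. If $b^+\subset\L$, the bound $\chi(y)\le2(e^{y/2}-1)$ and reversibility give
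\begin{equation}\label{interior}
I_b\le2\mu[c_b(uu'-u^2)]=-D_{b,\L}.
\end{equation}
On the torus we take $\L$ to be the whole system and $\alpha=\frac12$. Since $\pi_0\le e^F\mu/p$, this proves (i).

\medskip\noindent
{\bf Step 2: one boundary bond.} A {\it boundary bond} of $\L$ is a bond $b$ that meets $\L$ and has $b^+\not\subset\L$. For such a bond put $g=\sqrt{f_{\L\cup b^+}}$ and $\delta_b=\|g-u\|^2$. We claim that
\begin{equation}\label{bond}
I_b\le Q\Big(D_{b,\L\cup b^+}+\sqrt{\delta_b\,D_{b,\L\cup b^+}}+\alpha\Big).
\end{equation}
With $y=2\log(u'/u)$, reversibility gives $I_b=\frac12\mu[c_b(g^2\chi(y)+g'^2\chi(-y))]$. The integrand is symmetric under $\h\mapsto\h^b$, so we consider the case $y\ge0$. Then $0\le-\chi(-y)\le y\le2(u'-u)/u$ and $\chi(y)+\chi(-y)\le2\alpha(\cosh y-1)\le\alpha e^y$. The lower bound on the conditional probabilities of $\mu$ gives $g\le Qu$. Therefore
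\begin{align*}
g^2\chi(y)+g'^2\chi(-y)&=(g^2-g'^2)|\chi(-y)|+g^2\big(\chi(y)+\chi(-y)\big)\\
&\le Q|g-g'|\,|u-u'|+Q\alpha u'^2 .
\end{align*}
Now \eqref{bond} follows from $|u-u'|\le|g-g'|+|g-u|+|g'-u'|$, the Cauchy--Schwarz inequality and reversibility.

\medskip\noindent
{\bf Step 3: a randomly enlarged box.} Write $S_r,D_r$ for $S_{B_r},D_{B_r}$. Let $\partial_r$ be the set of boundary bonds of $B_r$, so that $|\partial_r|\le C(r+1)^2$, and put $m=\lceil|\partial_r|/\sqrt\ell\,\rceil$. Let $b_1,b_2,\dots$ be independent and uniform in $\partial_r$, and set $\L_j=B_r\cup b_1^+\cup\dots\cup b_j^+\subset B_{r+2}$. We take $\L=\L_j$, with $j$ uniform in $\{0,\dots,m-1\}$ and independent of the $b_i$. We denote by $\langle\cdot\rangle$ the average over these choices.

By \eqref{hell} and a telescoping sum,
\[
\Big\langle\sum_{b\in\partial_r}\delta_b\Big\rangle\le\frac{|\partial_r|}m\sum_{i=0}^{m-1}\langle S_{\L_{i+1}}-S_{\L_i}\rangle\le\sqrt\ell\,(S_{r+2}-S_r).
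\]
The set $\L$ has at most $Cm$ boundary bonds outside $\partial_r$, and for these we use $\delta_b\le2$. Every boundary bond of $\L$ has $b^+\subset B_{r+4}$ and $b^+\not\subset B_r$. By monotonicity, the sum of $D_{b,\L\cup b^+}$ over these bonds is at most $D_{r+4}-D_r$.

Take $\alpha=\ell^{-3/2}$. By Young's inequality, the right-hand side of \eqref{bond} is at most $\frac\ell{10}D_{b,\L\cup b^+}+Q\delta_b/\ell+Q\alpha$. We insert this and \eqref{interior} in \eqref{basic} and average over $\L$. Since $S_r\le S_\L\le S_{r+2}$, we obtain
\begin{multline}\label{rbal}
S_r(\pi_t)-S_{r+2}(\pi_0)\le\ell^{3/2}\log\frac1p+\int_0^t\Big[-D_r+\frac\ell{10}(D_{r+4}-D_r)\\
+\frac Q{\sqrt\ell}(S_{r+2}-S_r)+\frac{Q(r+1)^2}{\ell^{3/2}}+\frac Q\ell\Big]ds .
\end{multline}

\medskip\noindent
{\bf Step 4: summation over $r$.} We have $\sum_r\omega_r(D_{r+4}-D_r)\le(e^{4/\ell}-1)\cD\le5\cD/\ell$, and similarly $\sum_r\omega_r(S_{r+2}-S_r)\le3\cS/\ell$. All sums converge, because $S_r+D_r\le Q(r+1)^3$. Thus \eqref{rbal} gives
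\begin{equation}\label{wbal}
\cS(\pi_t)+\frac12\int_0^t\cD(\pi_s)ds\le\Big(1+\frac3\ell\Big)\cS(\pi_0)+2\ell^{3/2}\log\frac1p+Q\int_0^t\big(\ell^{-3/2}\cS(\pi_s)+\ell^{1/2}\big)ds .
\end{equation}
Since $\pi_0\le\nu/p$, Lemma \ref{static}(a) gives $\cS(\pi_0)\le\sum_r\omega_rF_r+Q\ell\le Q\ell^2$. By Gronwall's lemma, $\cS(\pi_s)\le Q\ell^2$ for $s\le\ell^{7/5}$. The right-hand side of \eqref{wbal} is then at most $\sum_r\omega_rF_r+Q\ell^{19/10}$, which proves (ii).
\end{proof}

\subsection{Proof of Lemmas}

\begin{proof}[Proof of Lemma \ref{desc}]
A {\it defect} is an occupied vapour site, or an occupied wall site with an empty neighbor in the wall. We first show that for every defect $y$ there is a $(C,\delta)$-descent of bounded length within distance $k=k(\e)$ of $y$. We call it an {\it elementary} descent.

\medskip\noindent
{\bf Case 1: $y$ is a vapour site.} Let $m_j\ge1$ be the number of vapour particles in $B(y,j)$. Charging bonds as in \eqref{en1}, we see that removing these particles changes the energy by at most $-\Delta m_j+Um_{j+1}$. Since $m_j\le(2j+1)^3$, there is $j\le C$ with $m_{j+1}\le(1+\zeta/(2U))m_j$. For this $j$ the removal takes at most $C$ flips and lowers the energy by at least $\zeta/2$.

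\medskip\noindent
{\bf Case 2: $y$ is a wall site.} Let $l=\lceil U_1/\e\rceil+1$. By Case 1 we may assume that $B(y,2l)$ contains no vapour particle. We may also assume that it contains no empty wall site with occupied neighbors in both horizontal directions, because filling such a site gains at least $\e$.

Let $y+e$ be empty, with $e=\pm e_i$, and let $j$ be the other horizontal direction. Let $I$ be the maximal occupied segment through $y$ in direction $j$; if it has more than $l$ sites, we replace it by a subsegment of $l$ sites containing $y$. By our second assumption, $I+e$ is empty. Filling it in order costs at most $U_j-\e$ for the first site and at most $-\e$ for each of the others. This is a descent if $\e|I|>U_j$.

Otherwise $\e|I|<U_j$, and $I$ is maximal. Emptying $I$ in order costs at most $\e$ per site, and at most $\e-U_j$ for the last one, so this is a descent. In both cases the barrier is at most $U_1$, and the gain is bounded below because $U_j/\e$ is not an integer.

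\medskip
Statement (b) follows at once. For (a), fix a large $K'=K'(\e)$. If $B(x,K')$ contains a defect, we use an elementary descent. Otherwise $B(x,K')$ is empty, and we grow an $l_1\times l_2$ rectangle in the wall, one row or column at a time, keeping $|U_1l_2-U_2l_1|\le U_1$. Its energy is $U_1l_2+U_2l_1-\e l_1l_2\le\varphi(l_1l_2)+U_1$, and an incomplete row or column adds at most $U_1$. So the energy stays below $\G+2U_1$ and eventually drops below $-\delta$.

For (c), let $m=\lceil\G/\delta\rceil$ and $K'=n^*+2+m(2k+3)$. We perform elementary descents at defects in $B(x,K')$ as long as there are any, but at most $m$ times. The total barrier is at most $C$, and if $m$ descents are performed the gain is at least $\G$. Otherwise the final configuration agrees in $B(x,K')$ with a configuration $\bar\h$ that has no vapour particles and whose wall is either empty or full.

There is $j$ with $n^*+2\le j\le K'$ such that the shell $\{z:|z-x|=j\}$ meets none of the balls of radius $k+1$ around the defects that were used. The descents inside the shell are not affected by those outside, and the shell agrees with $\bar\h$ at all times. So the inner descents lead from $\tilde\h$ to $\bar\h$, where $\tilde\h$ equals the initial configuration in $B(x,j)$ and $\bar\h$ elsewhere. Their total gain is $H(\tilde\h)-H(\bar\h)$, and $x$ is mixed in $\tilde\h$.

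If the wall of $\bar\h$ is full, then the wall of $\tilde\h$ has more than $n^*$ vacancies. The terms $d_1,d_2$ and the vapour contribute nonnegative amounts, so the gain is at least $\e(n^*+1)\ge\G$. If the wall of $\bar\h$ is empty, the path passes through a configuration with exactly $n^*$ wall particles. By \eqref{en1} and \eqref{en2} its energy is at least $\G-\e$, and hence $H(\tilde\h)\ge\G-\e-C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{long}]
A single exchange changes $\mu$ by a factor of at most $Q$. So if an exchange is a product of at most five exchanges, the norm of its gradient is at most $Q$ times the sum of theirs. We may therefore assume that $\gamma$ has even length. If $z_0=x,z_1,\dots,z_n=y$ are its sites at even positions, it suffices to prove
\begin{equation}\label{even}
\|\nabla_{z_iz_j}g\|\le Q\sum_{l=i}^{j-1}\|\nabla_{z_lz_{l+1}}g\|,\qquad i<j .
\end{equation}
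By Minkowski's inequality it is enough to do so for $\mu$ conditioned on all sites other than the $z_l$. No two of these sites are adjacent, so their occupations become independent. Their parameters, which we call {\it colors}, take at most $2\cdot3^3$ values.

We use induction on the number of colors strictly between $z_i$ and $z_j$. If there is none, then $j=i+1$. Otherwise choose one of these colors, and let $y_1,\dots,y_k$ be the intermediate sites that carry it, in order. The exchange of $y_1$ and $y_k$ is a product of the exchanges of $y_l$ and $y_{l+1}$, each used at most twice, and all of these preserve the measure. Hence
\[
\|\nabla_{y_1y_k}g\|\le2\sum_l\|\nabla_{y_ly_{l+1}}g\| .
\]
The exchange of $z_i$ and $z_j$ is a product of at most five exchanges of the pairs $(z_i,y_1)$, $(y_1,y_k)$ and $(y_k,z_j)$. The induction hypothesis applies to $(z_i,y_1)$, to each $(y_l,y_{l+1})$ and to $(y_k,z_j)$. Each color costs one factor $Q$, and \eqref{even} follows.
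\end{proof}

\begin{proof}[Proof of Lemma \ref{cubes}]
Let $g=\sqrt{f_{\Sigma^*}}$, and let $\mathrm{Av}$ be the average over $x\in\hat q$ and $y\in\hat q'$. Join $x$ to $y$ by changing one coordinate at a time. These paths have length at most $Cs$, and each bond lies on at most a fraction $Cs^{-2}$ of them. By Lemma \ref{long},
\[
d:=\mathrm{Av}\,\|\nabla_{xy}g\|^2\le QD(q)/s .
\]
Put $X=\mathrm{Av}\,(\h(x)v_y-v_x\h(y))=(W_qV_{q'}-V_qW_{q'})/(|\hat q||\hat q'|)$. Then $|X|\le Q$, one exchange changes $X$ by at most $Qs^{-3}$, and $|a(q)-a(q')|\le Q|X|$. So it suffices to bound $\pi(|X|\ge2\kappa)$, with $\kappa=1/(Q\log^2s)$. We treat $X\ge2\kappa$; the other sign is handled in the same way.

Let $\psi=\min\{1,e^{s(X/\kappa-2)}\}$, and let a prime denote evaluation at $\h^{xy}$. By \eqref{db},
\[
\pi[X\psi]=\mathrm{Av}\,\mu\big[\h(x)v_y(\psi g^2-\psi'g'^2)\big].
\]
We have the identity
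\[
\psi g^2-\psi'g'^2=(g-g')(\psi g+\psi'g')+gg'(\psi-\psi'),
\]
and $|\psi-\psi'|\le Qs^{-2}\kappa^{-1}\sqrt{\psi\psi'}$ if $C_0$ is large. Also $X\psi\ge\kappa\psi-Qe^{-s}$, because $\psi\le e^{-s}$ when $X<\kappa$. By the Cauchy--Schwarz inequality,
\[
\kappa\,\pi[\psi]\le Qe^{-s}+Q\sqrt{d\,\pi[\psi]}+Qs^{-2}\kappa^{-1}\pi[\psi].
\]
For $C_0$ large and $s\ge s_0$, the last term is at most $\frac\kappa2\pi[\psi]$. Hence $\pi(X\ge2\kappa)\le\pi[\psi]\le Q\kappa^{-2}(d+e^{-s})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flips}]
We realize each flip as an exchange with a site of the cube $\hat q$, where $q=q_x$. Let $g=\sqrt{f_{\Sigma^*}}$. Fix a configuration $\xi_0$ on $B(x,K+1)$ that belongs to $\cE_x$, and let $\xi_0,\dots,\xi_n$, with $n\le K$, be its descent. Let $H_i$ be the energy of $\xi_i$ relative to $\xi_0$, so that $H_i\le h$ and $H_n\le-h'$. Put
\[
\cA_i=\Big\{\h=\xi_i\text{ on }B(x,K+1),\ \ |a(q)-\tfrac12|\le\tfrac16+\tfrac i{30K}\Big\},\qquad m_i=e^{\b H_i}\pi(\cA_i).
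\]
On $\cA_i$, both $W_q$ and $V_q$ are at least $s_0^3/Q$, and their ratio lies in $[\frac37,\frac73]$. One exchange changes them by at most $Q$. So for $C_0$ large it changes them by a factor $1+o(1)$.

Suppose that $\xi_{i+1}$ is obtained by adding a particle at $y$. For $\h\in\cA_i$,
\[
g(\h)^2\le2\sum_{z\in\hat q}\frac{\h(z)}{W_q(\h)}\,g(\h^{yz})^2+2\sum_{z\in\hat q}(\nabla_{yz}g(\h))^2 .
\]
If $\h(z)=1$, then $\h'=\h^{yz}$ belongs to $\cA_{i+1}$ and $1/W_q(\h)\le3/V_q(\h')$. Moreover $v_y(\h)=e^{-\b(H_{i+1}-H_i)}$. By \eqref{db}, the exchange carries the weight $e^{\b H_i}\h(z)\,\mu(d\h)$ to $e^{\b H_{i+1}}v_z(\h')\,\mu(d\h')$. Since $\sum_zv_z=V_q$, we obtain
\[
m_i\le6m_{i+1}+2e^{h\b}\sum_{z\in\hat q}\|\nabla_{yz}g\|^2 .
\]
If the flip removes a particle, the same bound follows with the roles of $(\h(z),W_q)$ and $(v_z,V_q)$ interchanged.

By Lemma \ref{long}, and since $s_0\le Q$, the last sum is at most $Q\sum_{b\subset B(x,3s_0)}D_{b,\Sigma^*}$. We iterate, use $m_n\le e^{-h'\b}$, and sum over the at most $C_\e$ choices of $\xi_0$. Finally we sum over $x\in\Sigma$, which counts each bond at most $Cs_0^2$ times.
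\end{proof}

\begin{proof}[Proof of Lemma \ref{static}]
(a) The case $r=0$ is trivial, so let $r\ge1$. We first show that the vapour forgets its boundary conditions. Fix a wall configuration $\sigma$ and a vapour site $y$, and impose a boundary condition on the vapour sites at distance at least $d$ from $y$. We claim that the probability that $y$ is occupied depends on this condition by at most $Ce^{-d}$.

The interaction is ferromagnetic. By the usual monotone coupling, it suffices to bound the probability, under the fully occupied condition, that a path of occupied vapour sites joins $y$ to the boundary. For $d\ge C$, the first $\lfloor d/2\rfloor$ steps of such a self-avoiding path contain $k\ge d/C$ sites that are far enough apart for the removals of Case 1 in the proof of Lemma \ref{desc} not to interact. Performing these removals gains at least $k\zeta/2$ and is at most $C^k$-to-one. So the probability is at most $6^d(Ce^{-\b\zeta/2})^{d/C}\le e^{-d}$, and the claim follows.

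In particular, given $\sigma$, the vapour has a unique Gibbs measure $\lambda_\sigma$, which depends continuously on $\sigma$. It is the conditional law of the vapour under both $\mu$ and $\nu$. Adding to $\sigma$ a particle at $x\in\W\setminus A_r$ tilts $\lambda_\sigma$ by $G=e^{\b U_3\h(x+e_3)}\in[1,Q]$. This multiplies the marginal on $B_r$ by $\lambda_\sigma[G\,|\,\h_{B_r}]/\lambda_\sigma[G]$. By the claim, the logarithm of this factor is at most $Qe^{-\mathrm{dist}(x,A_r)}$ in absolute value. Summing over $x$, we get
\begin{equation}\label{ratio}
(\lambda_\sigma)_{B_r}\le e^{Qr}(\lambda_{\sigma'})_{B_r}\qquad\text{if }\sigma=\sigma'\text{ on }A_r .
\end{equation}
It is therefore enough to compare the marginals of $\nu$ and $\mu$ on $A_r$.

Condition on the wall configuration $\tau$ outside $A_r$, extended by zero to $A_r$. Under $\mu$, the law $\gamma_\tau$ of the configuration $\xi$ on $A_r$ is proportional to $\lambda_\tau[e^{-\b H_\xi}]$, where $H_\xi$ is the energy of inserting $\xi$. This energy depends on the vapour only in $B_r$, and it depends on $\tau$ by at most $Cr$. By \eqref{ratio}, all the $\gamma_\tau$ are within a factor $e^{Qr}$ of each other, and hence of $\mu_{A_r}$.

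Under $\nu$, the conditional law is $\gamma_\tau(\cdot\,|\,\xi+\tau\in\cR)$. The conditioning event contains every $\xi\in\cR$ that vanishes on the border of $A_r$. Emptying the border costs a factor of at most $e^{C\b r}$, so this event has $\gamma_\tau$-probability at least $e^{-F_r-Qr}$. This proves (a).

(b) Emptying the covered sites of $A_r$ in $\h1_{A_r}$ gives a configuration in $\cR$. There are at most $(|A_r|+1)^k$ choices for the set of these sites, and emptying a given set costs a factor of at most $e^{C\b k}$. The bound follows because $\log(|A_r|+1)\le C_\e\b$. The same argument applies on the torus.
\end{proof}

\section{Proof of the main results}\label{S6}

\subsection{Proof of the main Theorem \ref{lower}}\label{prooflower}

Let $(\tilde\h_t)$ have the same initial configuration and the same clocks as $(\h_t)$, but with all exchanges that would leave $\cR$ suppressed. By (P1), $\nu$ is reversible for this process.

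An exchange is suppressed only if a particle tries to enter an empty wall site $y$ whose neighboring wall clusters have at least $n^*$ sites in total. By \eqref{en1} and \eqref{en2}, the union $P$ of the polymers adjacent to $y$ then has $H(P)\ge\G-\e$. Also $P\cup\{y\}$ is connected and $H(P)\ge\min\{\e/2,\zeta\}|P|$. By (P2), with $\b_0=\b_0(\e)$ large and fixed, the $\nu$-probability of this situation is at most
\[
e^{-(\b-\b_0)(\G-\e)}\sum_Pe^{-\b_0H(P)}\le C_\e e^{-(\G-\e)\b}.
\]
Outside an event of probability $e^{-\b}$, the backward cluster of dependence of $\h_t(0)$ in the graphical construction stays in $B_{C(t+\b)}$. If no exchange is suppressed in this box before time $t$, then $\h_t(0)=\tilde\h_t(0)$. The box contains at most $C(t+\b)^2$ wall sites, so
\[
\theta(t)\le\nu(\h(0)=1)+e^{-\b}+C_\e(t+\b)^3e^{-(\G-\e)\b}.
\]
By (P2) and $\e<3U_2$, this is $o(1)$ for $t\le T$. \qed

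\medskip
By (P4) the same conclusion holds on large tori. In particular, at any time $s\le T$, any given wall site is empty and bare with probability $1-o(1)$.

\subsection{Proof of the main Theorem \ref{upper}}\label{proofupper}

We need two propositions. The first says that long interfaces have formed by time $T$.

\begin{proposition}[Growth]\label{growth}
There is a power of two $\ell_0\in[T,QT]$ such that, for every square $\Sigma$ of side $\ell_0$ and every $s\in[T/2,T]$,
\[
\P\big(N_\Sigma(\h_s)\ge T\big)=1-o(1).
\]
\end{proposition}

The second says that the new phase does not disappear afterwards.

\begin{proposition}[Persistence]\label{persist}
There is $Q_2$ such that, for $\ell_0\le\ell\le e^{9\G\b/10}$ and $T\le t\le\ell^{7/5}$,
\[
\P\big(\text{more than }\ell^2/Q_2\text{ sites of }A_{\b^2\ell}\text{ are covered at time }t\big)=1-o(1).
\]
\end{proposition}

Their proofs are given after that of the theorem.

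\begin{proof}[Proof of Theorem \ref{upper}]
Let $t\ge Q_3\ell_0$, where $Q_3$ will be chosen large. Since $Q_3\ell_0\le e^{(\G/3+C_*)\b}$ for a suitable $C_*$, it suffices to treat these times. Put $\ell=\max\{\ell_0,t^{3/4}\}$, so that $t\le\ell^{7/5}$ and $\ell/t\le1/Q_3$. Let $\Sigma\supset A_{\b^2\ell}$ be a square of side $L\le8\b^2\ell$, and let $\bar\nu=\frac1t\int_0^t\nu_s\,ds$. We have to show that $\bar\nu(\h(0)=0)=o(1)$. To do so, we apply Proposition \ref{diss} to $\nu_s$, average over $s$, and use \eqref{apriori}.

If $t>e^{6\G\b/5}$, Proposition \ref{diss}(ii) with $h=\G$ gives directly
\[
\bar\nu(\h(0)=0)\le Q(e^{\G\b}+L\log^4L)/t+o(1)=o(1).
\]

Now let $t\le e^{6\G\b/5}$, so that $\ell\le e^{9\G\b/10}$. By Proposition \ref{diss}(i),
\[
\bar\nu[N_\Sigma]\le Q\big(L^2/t+L^2e^{-\G\b}+1\big)\le Q\ell/Q_3 ,
\]
where $Q$ does not depend on $Q_3$. For $Q_3$ large, we thus have $N_\Sigma^2\le\ell^2/Q_2$ with $\bar\nu$-probability $1-o(1)$. By Proposition \ref{persist}, and since $T/t=o(1)$, more than $\ell^2/Q_2$ sites of $\Sigma$ are covered with $\bar\nu$-probability $1-o(1)$. When both events occur, \eqref{iso} shows that at most $\ell^2/Q_2=o(L^2)$ sites of $\Sigma$ are bare. By translation invariance, the origin is covered with $\bar\nu$-probability $1-o(1)$. Finally, Proposition \ref{diss}(ii) with $h=0$ gives
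\[
\bar\nu(\h(0)=0,\ 0\text{ covered})\le QL/t+o(1)\le Q/Q_3+o(1),
\]
which is $o(1)$ for $Q_3$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
In Steps 1--3 we work on a torus with $Q_1T\le M\le2Q_1T$, where $Q_1$ is fixed in Step 1. Let $Z_s$ be the number of covered sites at time $s$, and put
\[
N_s=N_\Sigma(\h_s),\qquad J_s=\int_0^sN_u\,du .
\]
The law of $\h_u$ is at most $e^F\mu$. So Proposition \ref{diss}(iii) gives $\P(\h_u\in\cU_\Sigma)\le e^{-M}$ for all $u$.

Fix $s\in[T/4,T]$ and $k$ with $p_k:=\P(Z_s=k)>0$, and let $\pi^k_u$ be the law of $\h_u$ given $Z_s=k$. By Lemma \ref{static}(b) and \eqref{entineq}, $S(\pi_s^k)\ge F-Qk$. Proposition \ref{balance}(i) then gives
\begin{equation}\label{cond}
\int_0^sD(\pi^k_u)\,du\le Qk+3\log(1/p_k).
\end{equation}

\medskip\noindent
{\bf Step 1: nucleation.} Suppose that $p_0\ge\frac12$. By Section \ref{prooflower}, each wall site is empty with $\pi_u^0$-probability $1-o(1)$ for $u\le s$. We integrate Proposition \ref{diss}(ii), with $h=\G$, over $u\in[0,s]$ and use \eqref{cond}. This gives
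\[
s/2\le Qe^{\G\b}M^{-2}\le QT/Q_1^2 ,
\]
where $Q$ does not depend on $Q_1$. We fix $Q_1$ so large that this is false. Then $\P(Z_s\ge1)\ge\frac12$ for all $s\in[T/4,T]$.

\medskip\noindent
{\bf Step 2: the area controls the past interfaces.} Note that $TM^2e^{-\G\b}\le Q$. By Proposition \ref{diss}(i) and \eqref{cond},
\[
\E[J_s\,|\,Z_s=k]\le Q\big(1+k+\log(1/p_k)\big)+2MTe^{-M}/p_k .
\]
We multiply by $p_k/(1+k)$ and sum over $k\le M^2$. Since $\sum_kp_k\log(1/p_k)\le\log(M^2+1)$,
\begin{equation}\label{JZ}
\E\Big[\frac{1+J_s}{1+Z_s}\Big]\le Q .
\end{equation}

\medskip\noindent
{\bf Step 3: quadratic growth.} Let $s\in[T/4,T]$. By Step 1, Section \ref{prooflower}, \eqref{JZ} and Markov's inequality, the following three events occur together with probability at least $\frac14$:
\[
Z_s\ge1,\qquad\text{at least half of the wall is bare},\qquad1+J_s\le Q(1+Z_s).
\]
When they do, \eqref{iso} gives $N_s^2\ge Z_s/2\ge(1+J_s)/Q$. Hence
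\[
\frac d{ds}\,\E\sqrt{1+J_s}=\E\Big[\frac{N_s}{2\sqrt{1+J_s}}\Big]\ge\frac1Q ,
\]
and $\E\sqrt{1+J_s}\ge T/Q$ for $s\in[T/2,T]$. By \eqref{JZ} and the Cauchy--Schwarz inequality, $\E[1+Z_s]\ge T^2/Q$. Since $M\le QT$, translation invariance yields
\begin{equation}\label{dens}
\P(0\text{ is covered at time }s)\ge1/Q,\qquad s\in[T/2,T].
\end{equation}

\medskip\noindent
{\bf Step 4: infinite volume.} By (P4), \eqref{dens} also holds on $\HH$. So the number of covered sites at time $s$ in a square of side $\ell_0$ has mean at least $\ell_0^2/Q$. Again by (P4), its variance is at most $C\ell_0^2T^2$. We choose $\ell_0/T$ of order $e^{C\b}$ with $C$ large. By Chebyshev's inequality, at least $T^2$ sites of the square are then covered with probability $1-o(1)$. By Section \ref{prooflower}, at least half of its sites are bare with probability $1-o(1)$. The claim follows from \eqref{iso}.
\end{proof}

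\begin{proof}[Proof of Proposition \ref{persist}]
Let $\mathbf E$ be the event that at most $\ell^2/Q_2$ sites of $A_{\b^2\ell}$ are covered at time $t$. Fix $p>0$, and suppose that $\P(\mathbf E)\ge p$ with $\b$ large. Let $\pi_s$ be the law of $\h_s$ given $\mathbf E$. We derive incompatible bounds on the dissipation.

On the one hand, little free energy has been released at time $t$. For $r\le\b^2\ell$, Lemma \ref{static}(b) and \eqref{entineq} give $S_{B_r}(\pi_t)\ge F_r-Q\ell^2/Q_2$. Moreover $\sum_{r>\b^2\ell}\omega_rF_r\le1$. By Proposition \ref{balance}(ii),
\begin{equation}\label{up}
\int_0^t\cD(\pi_s)\,ds\le Q\ell^2/Q_2+3\ell^{39/20}.
\end{equation}

On the other hand, interfaces were present in the past. The set $A_\ell$ contains at least $(\ell/\ell_0)^2$ disjoint squares $\Sigma$ of side $\ell_0$. Fix one of them and $s\in[T/2,T]$. Since $\pi_s\le\nu_s/p$, Proposition \ref{growth} gives $\pi_s[N_\Sigma]\ge T/2$, and \eqref{apriori} gives $\pi_s(\cU_\Sigma)\le Q/\ell_0$. By Proposition \ref{diss}(i),
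\[
D_{\Sigma^*}(\pi_s)\ge T/Q .
\]
The sets $\Sigma^*$ lie in $B_{5\ell}$ and have bounded overlap. Therefore
\begin{equation}\label{down}
\int_{T/2}^T\cD(\pi_s)\,ds\ge\frac{\ell^2}{\ell_0^2}\,\frac{T^2}Q\ge\frac{\ell^2}Q .
\end{equation}

The quantities $Q$ in \eqref{up} and \eqref{down} depend neither on $Q_2$ nor on $p$, and they are at most $\ell^{1/100}$. For $Q_2$ large the two bounds contradict each other. Hence $\P(\mathbf E)<p$ for all large $\b$, uniformly in $\ell$ and $t$. Since $p$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
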